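\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\del{\partial}
\def\action{\bullet}
\def\dd{{\mathrm d}}
\def\DR{\operatorname{DR}}
\def\res{\operatorname{res}}
\def\gen#1{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[The Bernstein-Sato polynomial of a generic arrangement]
{An elementary computation of the Bernstein-Sato polynomial of a
generic hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a product of $k>n\ge2$ linear forms on $\CC^n$, any $n$ of
which are independent. We give a short, self-contained proof of the
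formula
\[
b_Q(s)=(s+1)^{n-1}\prod_{r=0}^{2k-n-2}\Bigl(s+\frac{r+n}{k}\Bigr),
\]
due to Walther and, for the multiplicity of $-1$, to Saito. The proof
uses the product rule, a count of monomials and one residue. It needs
neither Hodge theory nor any information about the Milnor fiber.

We also reprove Walther's theorem that, for every homogeneous
polynomial, the degrees occurring in the top cohomology of the Milnor
fiber give roots of the Bernstein-Sato polynomial.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Bernstein \cite{Bernstein}, every non-constant
polynomial $f$ satisfies an identity
\begin{equation}\label{eqn-b}
P(s)\action f^{s+1}=b(s)f^s,
\end{equation}
where $b(s)$ is a nonzero polynomial and $P(s)$ is a differential
operator with coefficients polynomial in $x$ and $s$. The possible
$b(s)$, together with zero, form an ideal. Its monic generator $b_f(s)$
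is the Bernstein-Sato polynomial of $f$.

For a union of coordinate hyperplanes, $f=x_1\cdots x_k$, the identity
is
\[
\del_1\cdots\del_k\action f^{s+1}=(s+1)^kf^s
\]
and $b_f(s)=(s+1)^k$. The next case is that of more hyperplanes than
coordinates. We call $Q=H_1\cdots H_k$ a \emph{generic arrangement} if
$k>n\ge2$ and the $H_i$ are linear forms on $\CC^n$, any $n$ of which
are independent. Then
\begin{equation}\label{eqn-main}
b_Q(s)=(s+1)^{n-1}\prod_{r=0}^{2k-n-2}\Bigl(s+\frac{r+n}{k}\Bigr).
\end{equation}

Walther \cite[Corollary 4.14]{Walther} proved this formula, leaving
open whether the exponent is $n-1$ or $n-2$. His upper bound comes from
a study of determinantal ideals attached to the iterated singular loci.
For the lower bound he showed, with the integration algorithm for
$D$-modules, that degrees of top cohomology classes of the Milnor fiber
give roots. He then located these degrees by a rewriting procedure and
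the monodromy computation of Orlik and Randell \cite{OR}. Saito
\cite[5.4]{Saito1}, \cite{Saito2} settled the exponent and gave a
second proof of the whole formula. It rests on the $V$-filtration,
nearby cycles, and the Hodge, weight and pole order filtrations.

There are also results in wider settings. Maisonobe \cite{Maisonobe}
proved an upper bound with one variable $s_i$ for each hyperplane, and
Bath \cite{Bath2} used \eqref{eqn-main} to show that it is sharp. For
tame arrangements, Bath \cite{Bath1} obtained the roots in $[-1,0)$
from the structure of the annihilator of $Q^s$. L\H{o}rincz and Yang
\cite{LY} relate multiplicities of roots to weight filtrations, in
particular for arrangements.

\bigskip

The purpose of this note is to prove \eqref{eqn-main} directly from
\eqref{eqn-b}. Section 2 obtains the upper bound from two instances of
the product rule. Section 3 computes the dimensions of certain spaces
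$W_r$ by counting monomials; this replaces the topological input of the
earlier proofs. In Section 4 these dimensions give all roots other than
$-1$, and a residue gives the multiplicity of $-1$. That completes the
proof of \eqref{eqn-main}. Section 5 then recovers Walther's theorems
on the Milnor fiber. References to earlier work serve only to attribute
ideas; no result on arrangements is assumed.

\begin{notn}
Let $R=\CC[x_1,\ldots,x_n]$ and let $R_r$ be its homogeneous part of
degree $r$, so that $R_r=0$ for $r<0$. The Weyl algebra $D_n$ is
generated by the $x_i$ and $\del_i=\del/\del x_i$, and $\action$
denotes its action on functions.

In Sections 2, 3 and 4, $Q=H_1\cdots H_k$ is a generic arrangement, in
coordinates such that $H_i=x_i$ for $i\le n$. For
$I\subseteq\{1,\ldots,k\}$ we put $H_I=\prod_{i\in I}H_i$.
\end{notn}

\subsection{A test for roots}\hfill

In this subsection $Q$ is any homogeneous polynomial of degree $k>0$.

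\begin{df}
For $\alpha\in\frac1k\ZZ$ consider the $D_n$-module
$M_\alpha=R[Q^{-1}]Q^\alpha$, graded by $\deg x_i=1$ and
$\deg Q^\alpha=k\alpha$, and the vector space
\[
V_\alpha=M_\alpha\Big/\sum_{i=1}^n\del_i\action M_\alpha .
\]
Both depend only on $\alpha$ modulo $\ZZ$. For $r\in\ZZ$ and
$\alpha=-(r+n)/k$, let $W_r$ be the image of $R_rQ^\alpha$ in
$V_\alpha$. It contains $W_{r-k}$, which is the image of
$R_{r-k}Q^{\alpha+1}$.
\end{df}

The following is an elementary version of \cite[Theorem 4.8]{Walther}
and \cite[Theorem 2]{Saito1}.

\begin{lem}\label{lem-test}
If $W_r\ne W_{r-k}$, then $\alpha=-(r+n)/k$ is a root of $b_Q(s)$.
\end{lem}

\begin{proof}
Suppose $b_Q(\alpha)\ne0$ and let $g\in R_r$. Putting $s=\alpha$ in
\eqref{eqn-b} shows that $gQ^\alpha=P\action Q^{\alpha+1}$ for some
$P\in D_n$. Write $P=h+\sum_i\del_iP_i$ with $h\in R$ and
$P_i\in D_n$. Then $gQ^\alpha=hQ^{\alpha+1}$ in $V_\alpha$. As
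$V_\alpha$ is graded, we may replace $h$ by its component of degree
$r-k$. Hence $W_r=W_{r-k}$.
\end{proof}

\section{The upper bound}

Our aim here is Proposition \ref{prop-upper}. We start with a familiar
consequence of genericity; compare \cite[Lemma 2.9]{Walther}.

\begin{lem}\label{lem-span}
Let $K\subseteq\{1,\ldots,k\}$ and $0\le r\le|K|-n+1$. Then $R_r$ is
spanned by the $H_J$ with $J\subseteq K$ and $|J|=r$.
\end{lem}

\begin{proof}
Use induction on $r$. If $J\subseteq K$ has $r-1$ elements, then
$K\setminus J$ has at least $n$, so the $H_j$ with $j\in K\setminus J$
span $R_1$.
\end{proof}

For $S\subseteq R$ let $\gen S$ be the $D_n[s]$-submodule of
$R[Q^{-1},s]Q^s$ generated by the $gQ^s$ with $g\in S$. Thus $b_Q(s)$
divides $b(s)$ precisely if $b(s)\gen1\subseteq\gen Q$. Part (a) of the
next lemma is the Euler relation, used as in
\cite[Lemma 2.2]{Walther}. Part (b) is a version of Maisonobe's
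exchange formula \cite[Lemme 2]{Maisonobe}. We state it for all of
$R_r$ at once, so that it can be iterated without case distinctions.

\begin{lem}\label{lem-moves}\hfill
\begin{enumerate}
\item[(a)] If $r\ge0$, then $(ks+r+n)\gen{R_r}\subseteq\gen{R_{r+1}}$.
\item[(b)] If $r\ge k-n$ and $i\notin I$, then
$(s+1)\gen{R_rH_I}\subseteq\gen{R_{r-1}H_IH_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $g\in R_r$ one has
$\sum_i\del_i\action(x_igQ^s)=(ks+r+n)gQ^s$.

(b) By Lemma \ref{lem-span}, $R_r$ is spanned by products $g=hH_J$ with
$h\in R_{r-k+n}$, $|J|=k-n$ and $i\notin J$. The $n$ forms $H_l$ with
$l\notin J$ are independent. So there is a constant vector field $v$
that sends $H_i$ to $1$ and kills the other $n-1$ of them. If $m_j$
denotes the multiplicity of $H_j$ in $H_JH_I$, then
\begin{multline*}
v\action(gH_IH_iQ^s)=(s+1)gH_IQ^s\\
+\Bigl((v\action h)H_J+\sum_{j\in J}(s+m_j)(v\action H_j)
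\frac{g}{H_j}\Bigr)H_IH_iQ^s .
\end{multline*}
The left side lies in $\gen{R_{r-1}H_IH_i}$ because $r\ge1$. So does
the last term, because the large bracket has degree $r-1$ in $x$.
\end{proof}

\begin{prop}\label{prop-upper}
The polynomial $b_Q(s)$ divides the right side of \eqref{eqn-main}.
\end{prop}

\begin{proof}
Part (a) of Lemma \ref{lem-moves}, followed by Lemma \ref{lem-span},
gives
\[
\prod_{r=0}^{2k-n-2}(ks+r+n)\cdot\gen1\subseteq\gen{R_{2k-n-1}}
=\sum_{|I|=k-n+1}\gen{R_{k-2}H_I}.
\]
Each such $I$ misses $n-1$ indices. Adjoin them one at a time, using
part (b) with $r=k-2,k-3,\ldots,k-n$. The result is
$(s+1)^{n-1}\gen{R_{k-2}H_I}\subseteq\gen Q$.
\end{proof}

\section{The dimension of $W_r$}

Put $e=k-n-1\ge0$. We shall identify $V_\alpha$ with $R_e$ whenever
$\alpha\notin\ZZ$. The dimension $\binom{k-2}{n-1}$ of this space is
known from topology \cite{OR}. To compute it directly, we add one
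variable for each extra hyperplane and pass to leading terms. This
device comes from the theory of hypergeometric systems and Dwork
cohomology; see \cite{GKZ,AS}.

\subsection{Restriction and integration from $\CC^k$}\hfill

Let $D_k$ be the Weyl algebra in $y_1,\ldots,y_k$ and let
$\theta_i=y_i\,\del/\del y_i$. We also use on $\CC^k$ the coordinates
\[
x_i=y_i\quad(i\le n),\qquad z_j=y_j-H_j(x)\quad(n<j\le k),
\]
with partial derivatives $\del_i$ and $\zeta_j$. On the subspace $z=0$
each $y_i$ restricts to $H_i$. Define linear forms in $\zeta$, the Gale
dual of the arrangement, by
\[
G_i=-\sum_{j>n}(\del_i\action H_j)\,\zeta_j\quad(i\le n),\qquad
G_j=\zeta_j\quad(j>n).
\]
They satisfy
\begin{equation}\label{eqn-gale}
H_1G_1+\cdots+H_kG_k=0,
\end{equation}
and by the chain rule $\theta_i=x_i(G_i+\del_i)$ for $i\le n$ and
$\theta_j=(H_j+z_j)\zeta_j$ for $j>n$.

Consider the right $D_k$-module
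\[
F=D_k\Big/\Bigl(\sum_{i\le n}\del_iD_k+\sum_{j>n}z_jD_k\Bigr).
\]
The products $\del^\mu z^\nu x^\beta\zeta^\gamma$ form a basis of
$D_k$, so as a vector space $F$ is the polynomial ring $\CC[x,\zeta]$.
Here $x_i$ and $\zeta_j$ act by multiplication, $\del_i$ acts as
$-\del/\del x_i$, and $z_j$ acts as $\del/\del\zeta_j$. For a monomial
$m=x^\beta\zeta^\gamma$ this gives
\begin{equation}\label{eqn-action}
m\cdot\theta_i=
\begin{cases}
(H_iG_i-\beta_i-1)\,m&\text{if }i\le n,\\
(H_iG_i+\gamma_i)\,m&\text{if }i>n.
\end{cases}
\end{equation}

\begin{lem}\label{lem-present}
Let $\alpha\notin\ZZ$ and $a_1,\ldots,a_k\in\alpha+\ZZ$, and put
$H^a=Q^\alpha\prod_iH_i^{a_i-\alpha}$. There is an isomorphism
\[
F\Big/\sum_{i=1}^kF\cdot(\theta_i-a_i)\;\cong\;V_\alpha
\]
that takes the class of $g\in R$ to the class of $gH^a$.
\end{lem}

\begin{proof}
Let $N=\CC[y_1^{\pm1},\ldots,y_k^{\pm1}]y^a$. The map
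\[
D_k\Big/\sum_iD_k(\theta_i-a_i)\longrightarrow N,\qquad
P\mapsto P\action y^a,
\]
is bijective. It suffices to check this in one variable. There the left
side is spanned by the $y^l$ with $l\ge0$ and the $(\del/\del y)^l$
with $l>0$. Their images $y^{a+l}$ and $a(a-1)\cdots(a-l+1)y^{a-l}$
form a basis of $N$, since $a\notin\ZZ$.

Setting $z=0$ identifies the $D_n$-module $N/\sum_jz_jN$ with
$M_\alpha$, and $y^a$ with $H^a$. So both spaces in the lemma are the
quotient of $D_k$ by
$\sum\del_iD_k+\sum z_jD_k+\sum D_k(\theta_i-a_i)$.
\end{proof}

\subsection{Counting generators}\hfill

Write $F=\bigoplus_{c\in\ZZ}F_c$, where $F_c$ is spanned by the
$x^\beta\zeta^\gamma$ with $|\beta|-|\gamma|=c$. By \eqref{eqn-action}
and \eqref{eqn-gale}, the commuting operators $\theta_i$ preserve
$F_c$, and their sum acts on $F_c$ as the scalar $-c-n$.

\begin{lem}\label{lem-free}
The map $R_e\otimes\CC[\theta_1,\ldots,\theta_{k-1}]\to F_e$,
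$g\otimes p\mapsto g\cdot p$, is bijective.
\end{lem}

\begin{proof}
We have $F_e=\bigoplus_{l\ge0}B_l$, where $B_l$ consists of the forms
of degree $e+l$ in $x$ and degree $l$ in $\zeta$. By
\eqref{eqn-action}, for $p$ homogeneous of degree $l$,
\[
g\cdot p\equiv g\,p(H_1G_1,\ldots,H_{k-1}G_{k-1})
\pmod{B_0+\cdots+B_{l-1}}.
\]
It therefore suffices to show that the right side defines a bijection
from $R_e\otimes\CC[\theta_1,\ldots,\theta_{k-1}]_l$ to $B_l$. These
two spaces have the same dimension, since
\[
\binom{k-2}{n-1}\binom{l+k-2}{l}
=\frac{(l+k-2)!}{(n-1)!\,e!\,l!}
=\binom{e+l+n-1}{n-1}\binom{e+l}{l}.
\]
So only surjectivity remains.

Let $|J|=k-n=e+1$. The $G_j$ with $j\in J$ span the linear forms in
$\zeta$. Indeed, at a common zero of these forms, \eqref{eqn-gale} is a
linear relation among the $n$ independent forms $H_i$, $i\notin J$.
Hence all $G_i$ vanish there, and $\zeta=0$.

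By Lemma \ref{lem-span} the $H_J$ with $|J|=e+1$ span $R_{e+1}$. Thus
for $l\ge1$ the space $B_l$ is spanned by multiples of products
$H_JG_j$ with $j\in J$, and such a product is divisible by $H_jG_j$.
This shows $B_l=\sum_{j=1}^kH_jG_jB_{l-1}$. By \eqref{eqn-gale} the
summand with $j=k$ may be omitted, and surjectivity follows by
induction on $l$.
\end{proof}

\begin{prop}\label{prop-dim}
If $k$ does not divide $r+n$, then $\dim W_r=\dim R_{\min(r,e)}$.
\end{prop}

\begin{proof}
Let $\alpha=-(r+n)/k$ and $a=(\alpha+r-e,\alpha,\ldots,\alpha)$, so
that $H^a=x_1^{r-e}Q^\alpha$ and $\sum a_i=-e-n$. Then
$\sum_i(\theta_i-a_i)$ acts on $F_c$ as the scalar $e-c$. Hence only
$F_e$ contributes to the quotient in Lemma \ref{lem-present}, and on
$F_e$ the relations given by $\theta_k-a_k$ follow from the others. By
Lemma \ref{lem-free} the quotient is $R_e$.

In other words, the subspace $R_e\,x_1^{r-e}Q^\alpha$ of $M_\alpha$
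maps isomorphically onto $V_\alpha$. If $r\le e$ this subspace contains
$R_rQ^\alpha$, so $W_r\cong R_r$. If $r\ge e$ it is contained in
$R_rQ^\alpha$, so $W_r=V_\alpha\cong R_e$.
\end{proof}

\section{Roots and multiplicities}

\subsection{The root $-1$}\hfill

By genericity each $H_j$ with $j>n$ involves $x_n$. So for small
$\varepsilon>0$ the torus
\[
T=\{|x_1|=\cdots=|x_{n-1}|=\varepsilon,\ |x_n|=1\}
\]
does not meet $Q^{-1}(0)$. For $u\in R[Q^{-1}]$ put
\[
\res(u)=(2\pi\sqrt{-1})^{-n}\int_Tu\,\dd x_1\wedge\cdots\wedge\dd x_n.
\]
Then $\res(1/(x_1\cdots x_n))=1$, and $\res$ vanishes on all partial
derivatives by Stokes' theorem. We extend $\res$ to $R[Q^{-1}][s]$ by
$\CC[s]$-linearity.

Saito \cite[3.1]{Saito2} derives the next statement from the weight of
a logarithmic form of top degree. We need only the residue of such a
form.

\begin{prop}\label{prop-one}
The polynomial $b_Q(s)$ is divisible by $(s+1)^n$.
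\end{prop}

\begin{proof}
Expand $b_Q(s)Q^s=P(s)\action(H_1^{s+1}\cdots H_k^{s+1})$ by the
product rule. Sort the terms by the set $I$ of those $i$ for which
$H_i^{s+1}$ is differentiated at least once. Each $i\in I$ contributes
a factor $s+1$. Dividing by $Q^{s+1}$ and multiplying by
$H_{n+1}\cdots H_k$, we get
\[
\frac{b_Q(s)}{x_1\cdots x_n}=\sum_I(s+1)^{|I|}u_I
\qquad\text{with }u_I\in R[H_I^{-1}][s].
\]
If $|I|<n$, some nonzero constant vector field $v$ kills $H_I$. As $v$
acts surjectively on $R$, it also acts surjectively on $R[H_I^{-1}]$,
so $\res(u_I)=0$. Therefore
$b_Q(s)=\sum_{|I|\ge n}(s+1)^{|I|}\res(u_I)$.
\end{proof}

\subsection{The formula}\hfill

\begin{thm}[Walther, Saito]\label{thm-main}
For a generic arrangement $Q$ of $k>n\ge2$ hyperplanes in $\CC^n$,
\[
b_Q(s)=(s+1)^{n-1}\prod_{r=0}^{2k-n-2}\Bigl(s+\frac{r+n}{k}\Bigr).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop-upper}, $b_Q(s)$ divides the right side. There
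the root $-1$ has multiplicity $n$, which is attained by Proposition
\ref{prop-one}. The other roots are simple. They are the $-(r+n)/k$
with $0\le r\le2k-n-2$ and $r\ne k-n$.

For such $r$, the number $r+n$ is not divisible by $k$, and $\min(r,e)$
is nonnegative and larger than $r-k$. As $n\ge2$, Proposition
\ref{prop-dim} gives
\begin{equation}\label{eqn-jump}
\dim W_r=\dim R_{\min(r,e)}>\dim R_{r-k}\ge\dim W_{r-k}.
\end{equation}
By Lemma \ref{lem-test}, $-(r+n)/k$ is a root of $b_Q(s)$.
\end{proof}

\section{The cohomology of the Milnor fiber}

\subsection{Arbitrary homogeneous polynomials}\hfill

Let $Q$ be any homogeneous polynomial of degree $k>0$, let
$X=Q^{-1}(1)$, and let $U=H^{n-1}_{\DR}(X,\CC)$ be the top cohomology
of the algebraic de Rham complex of $X$. Write $\iota$ for contraction
with $\sum x_i\del_i$, and put
\[
\dd x=\dd x_1\wedge\cdots\wedge\dd x_n,\qquad\omega=\iota(\dd x).
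\]
Since $\dd Q\wedge\omega=kQ\,\dd x$, the variety $X$ is smooth and
$\omega$ restricts to a nowhere vanishing form of top degree on it. So
every class in $U$ is represented by some $g\omega$ with $g\in R$. Let
$U_{\le r}$ consist of the classes for which one can take
$\deg g\le r$, and let $U_r=U_{\le r}/U_{\le r-1}$.

The next lemma is a form of the classical description of the pole order
filtration; compare \cite[1.5--1.6]{Saito2}.

\begin{lem}\label{lem-milnor}
For all $r$ one has $U_r\cong W_r/W_{r-k}$.
\end{lem}

\begin{proof}
Let $\alpha=-(r+n)/k$ and $g\in R_r$, and give each $\dd x_i$ degree
one. We claim that $g\omega$ is exact on $X$ if and only if $gQ^\alpha$
is zero in $V_\alpha$.

Suppose $gQ^\alpha\dd x=\dd\eta$, where $\eta$ has coefficients in
$M_\alpha$. We may take $\eta$ homogeneous of degree zero. Cartan's
formula then gives $gQ^\alpha\omega=\iota\dd\eta=-\dd\iota\eta$.
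Restricting to $X$, with $Q^\alpha=1$, shows that $g\omega$ is exact.

Conversely, let $g\omega=\dd\xi$ on $X$, for a polynomial form $\xi$.
The $k$-th roots of unity act on $X$ by scaling. Projecting to an
eigenspace, we may assume that all homogeneous components of $\xi$ have
degree congruent to $r+n$ modulo $k$. Then the pullback $\xi'$ of $\xi$
under the locally defined map $x\mapsto Q(x)^{-1/k}x$ to $X$ has
coefficients in $M_\alpha$, and $\dd\xi'\equiv gQ^\alpha\omega$ modulo
$\dd Q$. Multiplying by $\dd Q/Q$ we get
\[
kgQ^\alpha\dd x=-\dd\Bigl(\frac{\dd Q}{Q}\wedge\xi'\Bigr),
\]
which proves the claim.

Both $U_r$ and $W_r/W_{r-k}$ are quotients of $R_r$. The image of $g$
in $U_r$ is zero if and only if $(g-h)\omega$ is exact on $X$ for some
$h$ of degree less than $r$. Projecting to an eigenspace again, and
multiplying the components of $h$ by powers of $Q$, we may take
$h\in R_{r-k}$. By the claim, applied to $g-Qh$, the condition then
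says that $gQ^\alpha=hQ^{\alpha+1}$ in $V_\alpha$. So the two quotient
maps have the same kernel.
\end{proof}

We obtain the general result of \cite[Theorems 4.8 and 4.12]{Walther}.

\begin{thm}[Walther]\label{thm-milnor}
Let $Q$ be homogeneous of degree $k>0$. Then $U$ has a basis of classes
$g\omega$ with $g$ homogeneous and of least degree in its class.
Whenever $g$ has least degree among the polynomials representing a
nonzero class of $U$,
\[
b_Q\Bigl(-\frac{\deg g+n}{k}\Bigr)=0.
\]
In particular, these degrees are at most
$\max\{r\in\ZZ:b_Q(-(r+n)/k)=0\}$.
\end{thm}

\begin{proof}
For the basis, lift a basis of each $U_r$ to $R_r$. If $g$ has least
degree $r$ in a nonzero class, then $U_r\ne0$, and Lemmas
\ref{lem-milnor} and \ref{lem-test} apply.
\end{proof}

\subsection{Generic arrangements}\hfill

Finally, we recover \cite[Theorem 4.13]{Walther}.

\begin{cor}
If $Q$ is a generic arrangement, then $U_r\ne0$ if and only if
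$0\le r\le2k-n-2$.
\end{cor}

\begin{proof}
Outside this range $U_r=0$ by Theorems \ref{thm-main} and
\ref{thm-milnor}. Inside it we use Lemma \ref{lem-milnor}. For
$r\ne k-n$ the assertion is \eqref{eqn-jump}. For $r=k-n$ we have
$W_{r-k}=0$, while $W_r$ contains the class of $1/(x_1\cdots x_n)$,
which is nonzero because its residue is $1$.
\end{proof}

\end{document}
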